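# On finite groups acting on homology 4-spheres and on the 5-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** *A finite group with a locally linear, orientation-preserving action on a homology 4-sphere is known to be isomorphic to a subgroup of SO(5). We remove the hypothesis on the orientation: the finite groups acting locally linearly on homology 4-spheres are exactly the finite subgroups of O(5). The corresponding statement fails one dimension higher: we construct a smooth action on the 5-sphere of a group of odd order which is not isomorphic to a subgroup of O(6), or even of O(11).*

## 1. Introduction

This paper compares the finite groups which act on a sphere or integer homology sphere of dimension $n$ with the finite subgroups of ${\rm O}(n+1)$ (unless stated otherwise, actions are faithful and locally linear, for example smooth; they may reverse the orientation). For smooth actions on $S^n$ with $n\le3$ the two classes agree, in dimension three by geometrization [DL]. For homology 3-spheres they differ, because some of the Milnor groups $Q(8p,q)$ act freely on such manifolds [Mg].

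In dimension four, Mecchia and Zimmermann [MeZ1] proved that $\mathbb A_5$ and $\mathbb A_6$ are the only nonabelian simple groups which occur, and gave a list containing all nonsolvable groups with an orientation-preserving action. In [MeZ2] they showed that a group with such an action embeds in SO(5), up to an ambiguity of index two for solvable groups. Chen, Kwasik and Schultz [CKS] removed this ambiguity. They left the orientation-reversing case open, even for smooth actions on $S^4$ ([CKS, Conjecture 2 and Problem 1], see also [E, Problem 9]), and proposed the groups $Q(8p,q)$ as possible counterexamples. Our first result settles this case.

**1.1 Theorem** *A finite group acts on a homology 4-sphere if and only if it is isomorphic to a subgroup of* O(5). *More precisely, every such group is isomorphic to a subgroup of one of*
$${\rm O}(4)\times{\rm O}(1),\qquad {\rm O}(3)\times{\rm O}(2),\qquad \mathbb Z_2\wr\mathbb S_5,\qquad \mathbb S_6\times\mathbb Z_2 .$$

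In particular, the groups $Q(8p,q)$ do not act. Local linearity is needed here, since some of them act topologically on $S^4$ [CKS].

Zimmermann [Z1] found, for each $n>5$, topological actions on $S^n$ of groups not contained in ${\rm O}(n+1)$. He asked whether there is a smooth example in any dimension. We give one in dimension five. Let
$$P=\langle a,b\mid a^9=b^3=1,\ bab^{-1}=a^4\rangle .$$
For distinct primes $p,q\equiv1 \bmod 3$, let $G(p,q)=(\mathbb Z_p\times\mathbb Z_q)\rtimes P$, where $P$ acts on $\mathbb Z_p$ with kernel $K_p=\langle a\rangle$ and on $\mathbb Z_q$ with kernel $K_q=\langle ab\rangle$.

**1.2 Theorem** *Let $p$ and $q$ be primes, each congruent to 4 or 7 modulo 9, such that $p$ has order $(q-1)/3$ modulo $q$ and $q$ has order $(p-1)/3$ modulo $p$. For example, take $p=7$ and $q=1021$. Then $G(p,q)$ acts smoothly and orientation-preservingly on $S^5$, but is not isomorphic to a subgroup of* O(11).

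Together with the results quoted above, this gives the following. The second assertion answers [CKS, Problem 3].

**1.3 Corollary** *The least $n$ such that a finite group acts smoothly on $S^n$ without being isomorphic to a subgroup of ${\rm O}(n+1)$ is $n=5$. The same holds for orientation-preserving actions and ${\rm SO}(n+1)$.*

The main new step for Theorem 1.1 is a Reidemeister torsion obstruction for binary dihedral groups (Proposition 2.1). Its ingredients, positivity at quaternionic representations and congruences at odd primes, are familiar from the space form problem ([Mg], [Ma]). For Theorem 1.2 we combine linear models at different primes, as is done for complexes by Swan [Sw2] and by Hambleton and Yalçın [HY]. We then use surgery, as Petrie [P] did for free metacyclic actions.

Nonabelian simple groups give no such examples in dimension five. By [GZ, Theorem 2], the only one which might act on a homology 5-sphere without embedding in SO(6) is ${\rm PSU}(3,3)$. Its exclusion was claimed in the preprint arXiv:math/0605465, but is stated as a conjecture in the later papers [GZ] and [Z2]. We add a short proof.

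**1.4 Proposition** *The group ${\rm PSU}(3,3)$ does not act on a homology 5-sphere.*

We do not settle the higher dimensions.

**Problem** Is there, for every $n\ge6$, a finite group which acts smoothly on $S^n$ and is not isomorphic to a subgroup of ${\rm O}(n+1)$?

## 2. Preliminary results

In sections 2 and 3, $G$ is a finite group acting on a homology 4-sphere $\Sigma$. For $x\in\Sigma$, let $T_x$ be the faithful orthogonal representation of the stabilizer $G_x$ given by a linear chart. We use three standard facts.

- By Smith theory [Br], the fixed point set of a $p$-group is a mod $p$ homology sphere. For a nontrivial orientation-preserving $p$-group it is $S^2$, $S^1$, $S^0$ or empty. Only $S^2$ and $S^0$ occur if $p$ is odd or the group has order $p$.
- By the Lefschetz theorem, every orientation-preserving element has a fixed point.
- If an orientation-preserving cyclic group fixes two points $x,y$ and acts freely elsewhere, then its representations $T_x$ and $T_y$ are equivalent. This is the Atiyah–Bott theorem [AB, §7]; for locally linear actions see [W, 14B] and [CKS, §1].

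**2.1 Proposition** *Let $Q=\langle a,t\mid a^{2n}=1,\ t^2=a^n,\ tat^{-1}=a^{-1}\rangle$, $n\ge2$, act on $\Sigma$. Suppose that $A=\langle a\rangle$ fixes two points $x,y$ and acts freely elsewhere, and that $t$ exchanges $x$ and $y$. Then the representation $T_x$ of $A$ is a sum of two equivalent 2-dimensional real representations.*

*Proof.* Write $T_x=V_1\oplus V_2$. Choose odd integers $r,s$ such that $a^r$ rotates $V_1$, and $a^s$ rotates $V_2$, by the angle $\pi/n$. We have to show that $r\equiv\pm s \bmod 2n$.

Remove from $\Sigma$ a small open linear ball around $x$ and its image under $t$. The resulting compact manifold $X$ has the homology of $S^3$. The group $Q$ acts freely on $X$, because every element outside $A$ has square $z=a^n$. Let $C_*$ be the finite based free $\mathbb ZQ$-chain complex of $X$. In the topological case we use the simple homotopy type of $X/Q$ given by [KS, Essay III, §§4–5]; it is compatible with finite coverings and with Poincaré duality.

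The ring $\Lambda=\mathbb Z[\frac12]Q/(z+1)$ is a direct factor of $\mathbb Z[\frac12]Q$, and $z$ acts trivially on $H_*(X)$. Hence $\Lambda\otimes C_*$ is acyclic, and its torsion is represented by an invertible matrix over $\Lambda$. Put $R=\mathbb Z[\frac12][T]/(T^n+1)$ and map $\Lambda$ to $M_2(R)$ by
$$a\mapsto\begin{pmatrix}T&0\\0&T^{-1}\end{pmatrix},\qquad t\mapsto\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The determinant of the torsion is then a unit $\Delta$ of $R$.

Let $\zeta\in\mathbb C$ satisfy $\zeta^n=-1$. For $T=\zeta$ the two matrices lie in the quaternions $\mathbb H\subset M_2(\mathbb C)$. An invertible quaternionic matrix has positive complex determinant, so $\Delta(\zeta)>0$.

This representation of $Q$ is induced from the character $a\mapsto\zeta$ of $A$. Up to a root of unity, $\Delta(\zeta)$ is therefore the Reidemeister torsion of $X/A$ at that character. The manifold $X/A$ is orientable, and its boundary consists of two lens spaces, each with torsion of absolute value $|\zeta^r-1|\,|\zeta^s-1|$. By Milnor's duality theorem [Mn1], the torsion of the boundary has absolute value $|\Delta(\zeta)|^2$. Consequently
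$$\Delta(\zeta)=|\zeta^r-1|\,|\zeta^s-1| .$$

Now put $u=(r+s)/2$ and $v=(r-s)/2$, and consider
$$f=T^{-u}(T^r-1)(T^s-1)=T^u+T^{-u}-T^v-T^{-v}\in R .$$
Each $f(\zeta)$ is real, so the element $e=f/\Delta$ of $R$ has all its values $e(\zeta)$ in $\{\pm1\}$.

We claim that these values are equal. If $\zeta'/\zeta$ has order a power of an odd prime $p$, then $e(\zeta')\equiv e(\zeta)$ modulo a prime above $p$, and so $e(\zeta')=e(\zeta)$. Thus $e(\zeta)$ depends only on the 2-primary part of $\zeta$. These 2-primary parts are Galois conjugate roots of $T^n+1$, which proves the claim.

It follows that the numbers $f(\zeta)$ are nonzero and have the same sign, so their sum is nonzero. But $\sum_{\zeta^n=-1}\zeta^k=0$ unless $n$ divides $k$. Hence $n$ divides $u$ or $v$, as required. ∎

The next lemma refines [MeZ2, Lemma 3].

**2.2 Lemma** *Let the 2-sphere $F$ be the fixed point set of an element of prime order in $G$, and let $K\le G$ leave $F$ invariant. Then there are representations $\lambda_F:K\to{\rm O}(3)$ and $\nu_F:K\to{\rm O}(2)$ whose restrictions to $K_x$, for every $x\in F$, are $T_xF\oplus\mathbb R$ and the normal representation $T_x/T_xF$. In particular $\lambda_F\oplus\nu_F$ is faithful.*

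*Proof.* A finite group action on $S^2$ is conjugate to an orthogonal one, and this gives $\lambda_F$.

By Alexander duality, $H_1(\Sigma-F)\cong\mathbb Z$, generated by a meridian. The lifts of the elements of $K$ to the infinite cyclic covering form an extension $1\to\mathbb Z\to\Gamma\to K\to1$. The cohomology of a finite group with coefficients in a real vector space vanishes in degrees 1 and 2. Hence the translation action of $\mathbb Z$ on $\mathbb R$ extends to an isometric action of $\Gamma$, uniquely up to conjugation by a translation. The induced action of $K$ on $\mathbb R/\mathbb Z$ defines $\nu_F$.

A round meridian in the normal plane at $x$ is invariant under $K_x$. It lifts to a line, on which the preimage of $K_x$ acts isometrically. Uniqueness, applied to $K_x$, identifies $\nu_F|K_x$ with the normal representation. Finally, an element in the kernel of $\lambda_F\oplus\nu_F$ fixes $x$ and acts trivially on $T_x$, so it is trivial. ∎

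A finite group is *2-hyperelementary* if it has a cyclic normal subgroup of odd order whose index is a power of two.

**2.3 Lemma** *Let $H$ have index two in a finite group $G$. Let $V$ be a real representation of $H$ whose character is invariant under $G$. Then $V$ extends to a real representation of $G$ in each of the following cases:*

*a) $V$ is the restriction of a virtual real representation of $G$;*

*b) for every 2-hyperelementary $E\le G$, the restriction of $V$ to $E\cap H$ extends to a real representation $V_E$ of $E$.*

*Proof.* a) Let $\varepsilon$ be the nontrivial character of $G/H$. Suppose that the restrictions of two irreducible real representations $U,U'$ of $G$ have a common constituent. Then $U'$ occurs in ${\rm Ind}\,{\rm Res}\,U=U\oplus\varepsilon U$, so the two restrictions coincide. Thus distinct restrictions of irreducibles have no constituent in common. If an integer combination of them is a representation, its coefficients are therefore nonnegative.

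b) By the induction theorem [Se, §12.6, Theorem 28], the odd part $m$ of $|G|$ can be written as $\sum{\rm Ind}_E^G\alpha_E$, where the $E$ are 2-hyperelementary and the $\alpha_E$ are virtual rational representations. Since the character of $V$ is invariant, $\sum{\rm Ind}_E^G(\alpha_EV_E)$ restricts to $mV$. Also ${\rm Ind}_H^GV$ restricts to $2V$. Now a) applies. ∎

## 3. Proof of Theorem 1.1

As in [MeZ2], we distinguish cases according to the fixed point set of a normal subgroup. The essential case is that of two points.

**3.1 Proposition** *Suppose that $G$ has an orbit $\{x,y\}$ of two points, and let $H=G_x$. Then $V=T_x$ extends to a real representation of $G$. In particular $G$ embeds in ${\rm O}(4)\times{\rm O}(1)$.*

*Proof.* The second assertion follows from the first by adding the nontrivial character of $G/H$.

*The character of $V$ is invariant under $G$.* We must show that each $h\in H$ has the same trace on $T_x$ and $T_y$. If some power of $h$ of prime order has fixed point set $S^2$, this follows from Lemma 2.2. Suppose there is no such power. If $h$ preserves the orientation, the Atiyah–Bott theorem applies. If $h$ reverses it, then $h$ has the eigenvalues $1$ and $-1$ on $V$. So $h^2$ fixes a plane, which forces $h^2=1$. By Smith theory, the fixed point set of $h$ then has the same dimension at $x$ and $y$.

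We now use induction on $|G|$. By Lemma 2.3 b), we may assume that $G$ has a cyclic normal subgroup $O$ of odd order and 2-power index. Let $H_0$ be the orientation-preserving subgroup of $H$. Choose $A$ maximal among the abelian normal subgroups of $G$ with $O\le A\le H_0$. Then
$$C_{H_0}(A)=A .$$
Indeed, otherwise $C_{H_0}(A)/A$ would contain a central involution of the 2-group $G/A$, and $A$ could be enlarged.

*Reduction to a cyclic group $A$ acting freely outside $\{x,y\}$.* Suppose that a subgroup of $A$ of prime order is normal in $G$ and fixes a 2-sphere $F$. Then $V$ is the restriction of $\lambda_F+\nu_F-1$, and Lemma 2.3 a) applies. So assume that there is no such subgroup.

If $A$ is not cyclic, it contains a four-group $\{1,z,d,dz\}$ which is normal in $G$, with $z$ central, because $G/A$ is a 2-group. By our assumption, $z$ acts as $-1$ on $V$. Hence $d$ and $dz$ fix 2-spheres $F_1$ and $F_2$ whose normal planes at $x$ are complementary. By the same assumption, $d$ is not central, so $G_1=C_G(d)$ has index two.

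Consider the character of ${\rm Ind}_{G_1}^G\nu_{F_1}$. On $H\cap G_1$ it is the sum of the traces on the two normal planes, by Lemma 2.2. It vanishes on the other elements of $H$, and these exchange the two planes. So the induced representation extends $V$.

We may therefore assume that $A$ is cyclic. All its subgroups are then normal in $G$, and it acts freely outside $\{x,y\}$.

*The case $|A|\le2$.* Here $H_0=A$. If $H=A$, then $V$ is four times an invariant character $\chi$, and ${\rm Ind}_H^G(2\chi)$ extends it.

Otherwise let $h\in H$ reverse the orientation. Its square lies in $A$ and fixes a plane, so $h^2=1$ and $h$ has trace $\pm2$. The elements of the coset $hA$ have distinct traces, so they are central in $G$, and hence so is $H$. Choose an orientation-preserving $t\notin H$. It has a fixed point outside $\{x,y\}$, and $t^2\in A$, so $t^2=1$. Thus $G=H\times\langle t\rangle$, and $V$ extends.

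*The case $|A|\ge3$.* Now $V|A=V_1\oplus V_2$, where the plane $V_i$ is given by a faithful complex character $\chi_i$ of $A$. The group $G$ permutes the equivalence classes of $V_1$ and $V_2$. The stabilizer $G_1$ of either class consists of the elements which centralize or invert $A$.

Suppose that $G_1\ne G$. Then $V_1\not\cong V_2$ and $G_1$ has index two. The restriction of $V$ to $H\cap G_1$ extends to $G_1$, by induction or because $G_1=H$. The plane $V_1$ is invariant in this extension. Inducing it to $G$ gives an extension of $V$, by the same comparison of characters as above.

So suppose that every element of $G$ centralizes or inverts $A$. Give $V$ the complex structure for which a fixed generator of $A$ has its eigenvalues in the upper half plane. Each element of $H$ is then linear or antilinear on $\mathbb C^2$, and hence preserves the orientation. Thus $H=H_0$, and $B=C_G(A)$ satisfies $B\cap H=A$. In particular $[B:A]\le2$, and $B$ is abelian.

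If $t\notin H$ inverts $A$, then $t^2$ lies in $A$ and has order at most two. Proposition 2.1 therefore gives:

$(*)$ *If $V_1\not\cong V_2$, then every $t\notin H$ which inverts $A$ is an involution.*

First let $H=A$. If $G=B$, we extend the characters $\chi_i$. If $V_1\cong V_2$, then ${\rm Ind}_A^GV_1$ extends $V$. In the remaining case $G$ is dihedral by $(*)$, and each $V_i$ extends.

Now let $H=\langle A,s\rangle$, where $s$ inverts $A$. Then $[B:A]=2$ and $G=\langle B,s\rangle$. Extend each $\chi_i$ to a character $\tilde\chi_i$ of $B$.

If $V_1\cong V_2$, the character of $V$ is $2(\chi_1+\bar\chi_1)$ on $A$ and zero on $H-A$. So $V$ is extended by the real representation underlying ${\rm Ind}_B^G\tilde\chi_1$.

If $V_1\not\cong V_2$, then $s$ acts as a reflection on each $V_i$, so $s^2=1$. By $(*)$ we have $(ts)^2=1$ for all $t\in B-A$, so $s$ inverts $B$. Letting $B$ act on $V_i$ by $\tilde\chi_i$ now extends $V$ to $G=B\rtimes\langle s\rangle$. ∎

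*Proof of Theorem 1.1.* The four groups listed are subgroups of O(5); for the last one, note that $\mathbb S_6$ embeds in SO(5). Subgroups of O(5) act on $S^4$. It remains to embed a group $G$ acting on $\Sigma$ into one of the four groups. We may assume that its orientation-preserving subgroup $G_0$ is nontrivial.

Suppose first that $G_0$ has no nontrivial solvable normal subgroup. By [MeZ2], $G_0$ embeds in SO(5). The list in [MeZ1, Theorem 1.2] then leaves only $\mathbb A_5$, $\mathbb S_5$, $\mathbb A_6$ and $\mathbb S_6$. Let $N$ be the simple normal subgroup of $G_0$.

If $C_G(N)\ne1$, then $G=G_0\times\mathbb Z_2$. Otherwise $G$ embeds in ${\rm Aut}(N)$, which is $\mathbb S_5$ for $N=\mathbb A_5$. For $N=\mathbb A_6$, a Sylow 3-subgroup has a fixed point. The local representation shows that exactly two of its four subgroups of order three fix a 2-sphere. So $G$ does not fuse the two classes of elements of order three, and hence it embeds in $\mathbb S_6$.

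In all other cases, $G_0$ contains an elementary abelian $p$-group $N$ which is a minimal normal subgroup of $G$. Its fixed point set $\Sigma^N$ is invariant under $G$.

If $\Sigma^N=S^0$, then either $G$ has a fixed point and embeds in O(4), or Proposition 3.1 applies.

If $\Sigma^N=S^2$, then $N$ acts faithfully by rotations on a normal plane. So $N$ has order $p$, and Lemma 2.2 applies.

If $\Sigma^N=S^1$, then $N$ acts on a normal space as the diagonal four-group in SO(3). Its three involutions fix three 2-spheres, each of which is cut by $\Sigma^N$ into two disks. The actions of $G$ on these three pairs of disks and on the circle give a homomorphism
$$G\to(\mathbb Z_2\wr\mathbb S_3)\times{\rm O}(2)\subset{\rm O}(3)\times{\rm O}(2).$$
An element of the kernel fixes the circle pointwise and preserves the six normal half-axes at each of its points, so it is trivial.

Finally let $\Sigma^N$ be empty. Then $p=2$ and $N$ has rank at least two. List each nontrivial character $\chi$ of $N$ with multiplicity $\dim\Sigma^{\ker\chi}+1$, where the empty set has dimension $-1$. By the Borel formula [Bo, Theorem XIII.2.3], applied to $\Sigma^K$, exactly $\dim\Sigma^K+1$ members of the list are trivial on a given subgroup $K\le N$. So the list has five members $\chi_1,\dots,\chi_5$, and it is invariant under $G$.

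The dual of $N$ is an irreducible $G$-module. Hence each orbit in the list generates the dual and has trivial product, so it has more than ${\rm rank}\,N\ge 2$ elements. It follows that the $\chi_i$ are distinct and form a single orbit, and that the rank is at most four. Since 5 divides $|{\rm Aut}(N)|$, the rank is exactly four. Thus the $\chi_i$ identify $N$ with the group of diagonal matrices in SO(5).

Exactly five involutions $z_1,\dots,z_5$ of $N$ have a 0-sphere as fixed point set, and they generate $N$. Number them so that $\Sigma^{z_i}=\Sigma^{\ker\chi_i}$. These five pairs of points are disjoint, since $z_i$ acts as $-1$ at its fixed points. The group $G$ permutes the pairs, which gives a homomorphism $G\to\mathbb Z_2\wr\mathbb S_5$.

An element $g$ of the kernel centralizes $N$. For $j=2,\dots,5$ it therefore preserves the circle fixed by $\ker\chi_1\cap\ker\chi_j$. It fixes four points of this circle, and hence the whole circle. At a point $x\in\Sigma^{z_1}$, the group $\ker\chi_1$ acts on the tangent lines of the four circles by four distinct characters. So these lines span $T_x$, and $g=1$. ∎

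## 4. Proof of Theorem 1.2

Let $G=G(p,q)$, with $p$ and $q$ as in the theorem. We construct a simply connected 5-manifold with a $G$-action and reduce the problem to the vanishing of a class $\sigma\in\tilde K_0(\mathbb ZG)$. We then show that $9\sigma=0$ and that the order of $\sigma$ is prime to 3.

The center of $P$ is $Z=\langle a^3\rangle=K_p\cap K_q$. The groups $K_p$ and $K_q$ are cyclic of order nine, and the noncentral subgroups of order three are conjugate to $\langle b\rangle$. Put $E=Z\times\langle b\rangle$. We regard
$$G_p=\mathbb Z_p\rtimes P,\qquad G_q=\mathbb Z_q\rtimes P\qquad\text{and}\qquad P$$
both as subgroups and as quotients of $G$.

Fix a faithful irreducible representation $V\cong\mathbb C^3$ of $P$. It is induced from a faithful character of $K_p$, and also from one of $K_q$. Inducing faithful characters of the cyclic groups $\mathbb Z_p\times K_p$ and $\mathbb Z_q\times K_q$, we obtain representations $V_p$ of $G_p$ and $V_q$ of $G_q$ which both restrict to $V$. Let $S_0,S_p,S_q$ be the unit spheres of $V,V_p,V_q$. The group $G$ operates on them through its quotients.

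The group $\mathbb Z_p\times K_p$ acts freely on $S_p$. The element $b$ permutes the three coordinates and fixes a circle $S^1$. So the singular set of $G_p$ on $S_p$, that is, the set of points with nontrivial stabilizer, is $G_p\times_ES^1$. The same holds for $G_q$ on $S_q$ and for $P$ on $S_0$.

**4.1 Lemma** *There is a closed, simply connected spin 5-manifold $M$ with a smooth $G$-action whose singular set is $G\times_ES^1$, together with $G$-maps $f_i:M\to S_i$ for $i=0,p,q$. These maps are the natural projections on the singular set, and*
$$\deg f_0\equiv1\bmod 27,\qquad \deg f_p\equiv1\bmod 27p,\qquad \deg f_q\equiv1\bmod 27q .$$

*Proof.* Choose integers $k_1,k_2,k_3\ge0$ with
$$pq(1+3k_1)\equiv1\bmod 27,\qquad 27qk_2\equiv1\bmod p,\qquad 27pk_3\equiv1\bmod q .$$
Form the disjoint union
$$M_1=(G\times_PS_0)\ \sqcup\ k_1(G\times_{K_p}S_0)\ \sqcup\ k_2(G\times_{\mathbb Z_p}S_p)\ \sqcup\ k_3(G\times_{\mathbb Z_q}S_q).$$
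The action is free on the last three parts, so $M_1$ has the required singular set.

Define $f_i[g,v]=gv$ on the parts built from $S_0$ or $S_i$. On the other parts put $f_i[g,v]=gv_0$, for a chosen point $v_0\in S_i$. With $d=pq(1+3k_1)$, the degrees of $f_0,f_p,f_q$ are $d$, $d+27qk_2$ and $d+27pk_3$.

The quotient of the free part of $M_1$ is spin, since it has a spin covering of odd degree. By spin surgeries on 0-spheres and circles in this quotient, we make its $G$-covering connected and simply connected. This produces $M$. The maps extend equivariantly over the traces of the surgeries because $S^5$ is simply connected, so the degrees are unchanged. ∎

Choose finitely many free orbits of disjointly embedded 2-spheres in $M$ which miss the singular set and generate $H_2(M)$. Attach 3-cells equivariantly along them. This gives a 2-connected $G$-complex $M'$ whose only nonzero homology groups are $H_0=H_5=\mathbb Z$ and
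$$L=H_3(M').$$
The maps $f_i$ extend to $M'$. Write $L^*={\rm Hom}(L,\mathbb Z)$.

**4.2 Lemma** *a) The module $L$ is $\mathbb Z$-free, and there is an exact sequence $0\to L\to(\mathbb ZG)^{2k}\to L^*\to0$.*

*b) If $L$ is stably free over $\mathbb ZG$, then $G$ acts smoothly on $S^5$.*

*Proof.* a) Since $M$ is spin, the 2-spheres have trivial normal bundles. Let $U$ be the union of invariant tubular neighbourhoods, and let $M_0$ be the closure of $M-U$. Then $M_0$ is simply connected and $H_2(\partial U)\cong(\mathbb ZG)^{2k}$, where $k$ is the number of orbits.

By excision, $H_2(M_0,\partial U)=0$ and $H_3(M_0,\partial U)=L$. By duality, $L\cong{\rm Hom}(H_2(M_0),\mathbb Z)$ and $H_2(M_0)\cong L^*$. The sequence of the pair becomes $L\to H_2(\partial U)\to L^*\to0$. Its first map is the transpose of the second, and hence is injective.

b) After adding trivially attached 3-cells, we may assume that $L$ is free. Let $N$ be an invariant tubular neighbourhood of the singular set, a union of copies of $S^1\times D^4$. Let $\tilde W$ be the closure of $M-N$, and put $W=\tilde W/G$.

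The pair $(N,\partial N)$ is 3-connected. So the union of $\tilde W$ with the 3-cells is 2-connected, and its third homotopy group maps onto $L$. Attach free orbits of 4-cells along lifts of a basis of $L$. Call the result $\tilde Y$, and put $Y=\tilde Y/G$. Then $\tilde Y\cup N$ is homotopy equivalent to $S^5$, with fundamental class $[M]$.

Both $\tilde Y\cup N$ and $(N,\partial N)$ satisfy Poincaré duality. By the five lemma, so does $(\tilde Y,\partial N)$. Since $\pi_1Y=G$ is finite, this says that $(Y,\partial W)$ is a finite Poincaré pair. The inclusion $W\to Y$ has degree one. The stable normal bundle of the spin manifold $W$ extends over $Y$, because $\pi_2(B{\rm Spin})=\pi_3(B{\rm Spin})=0$.

We thus have a normal map which is the identity on the boundary. Its surgery obstruction lies in $L_5^h(\mathbb ZG)$, and this group vanishes for groups of odd order [Ba]. By [W], surgery in the interior gives a smooth manifold $W_1$ and a homotopy equivalence $W_1\to Y$ relative to the boundary.

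The union of $N$ with the universal covering of $W_1$ is a smooth homotopy 5-sphere with a faithful $G$-action. Every smooth homotopy 5-sphere is diffeomorphic to $S^5$ [KM]. ∎

**4.3 Lemma** *The module $L$ is projective, and its class $\sigma\in\tilde K_0(\mathbb ZG)$ satisfies $9\sigma=0$.*

*Proof.* The singular set of the subgroup $G_p$ on $M$ is $G_p\times_ES^1$, because $b$ centralizes no nontrivial element of $\mathbb Z_q$. The map $f_p$ carries it homeomorphically onto the singular set of $S_p$. We can change $f_p$ on a free $G_p$-orbit of disks to obtain a $G_p$-map $M'\to S_p$ of degree one.

The algebraic mapping cone of this map, relative to the singular sets, is a finite free $\mathbb ZG_p$-complex whose only homology is $L$. So $L$ has a finite free resolution over $\mathbb ZG_p$. Being $\mathbb Z$-free, it is projective, and hence stably free, over $\mathbb ZG_p$. The same holds for $G_q$. These two groups contain Sylow subgroups of $G$ for all primes, so $L$ is projective over $\mathbb ZG$. Moreover $\sigma$ restricts to zero on $G_p$, $G_q$ and $P$.

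The cyclic group $C=\mathbb Z_p\times\mathbb Z_q\times Z$ acts freely on $M'$. Adjoin $L$ in degree four to the chain complex of $M'$, so as to kill $H_3$. This gives one period of a periodic projective resolution of $\mathbb Z$ over $\mathbb ZC$, with Euler characteristic $\sigma|C$. For a cyclic group, such an Euler characteristic vanishes in $\tilde K_0$ [Sw2, §§6–7]. So $\sigma|C=0$.

Consider the rational character $J=({\rm Ind}_{G_p}^G1-1)({\rm Ind}_{G_q}^G1-1)$. An element outside $C$ has exactly one fixed point on $G/G_p$ or on $G/G_q$, so $J$ vanishes outside $C$. Since $C$ is normal of index nine, we obtain
$$9=9\,({\rm Ind}_{G_p}^G1+{\rm Ind}_{G_q}^G1-{\rm Ind}_P^G1)+{\rm Ind}_C^G(J|C).$$
The group $\tilde K_0(\mathbb ZG)$ is a module over the rational representation ring, and $({\rm Ind}\,\alpha)\,\sigma={\rm Ind}(\alpha\,{\rm Res}\,\sigma)$ [CR, §49]. Multiplying the identity by $\sigma$ gives $9\sigma=0$. ∎

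The arithmetic hypotheses enter only through the next lemma, and through its counterpart with $p$ and $q$ exchanged.

**4.4 Lemma** *Let $\zeta$ be a primitive $q$-th root of unity, let $\eta^3=1$, and let $r$ have order three modulo $q$. Then*
$$u=(1-\eta\zeta)(1-\eta\zeta^r)(1-\eta\zeta^{r^2})$$
*is a unit of order prime to 3 modulo every prime above $p$.*

*Proof.* The number $f=(q-1)/3$ is prime to 3, so $(\mathbb Z/q)^*=\langle p\rangle\times\langle r\rangle$. Put $m=1+p+\dots+p^{f-1}$. As $m\equiv f\bmod 3$, it is also prime to 3. Since $\eta^p=\eta$, we have, modulo a prime above $p$,
$$u^m\equiv\prod_{k=1}^{q-1}(1-\eta\zeta^k).$$
The product equals $q$ if $\eta=1$, and $(1-\eta^q)/(1-\eta)=1$ otherwise. The order $(p-1)/3$ of $q$ modulo $p$ is prime to 3. ∎

We recall some facts from [CR, §§40, 45, 49]. For a prime $\ell$, let $\hat{\mathbb Z}_\ell$ and $\hat{\mathbb Q}_\ell$ denote the $\ell$-adic integers and numbers. The reduced norm identifies $K_1(\hat{\mathbb Q}_\ell G)$ with the unit group of the center of $\hat{\mathbb Q}_\ell G$. So an element $\alpha$ is described by its determinants $\alpha(\theta)$, which are multiplicative in the character $\theta$.

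The image of $K_1(\hat{\mathbb Z}_\ell G)$ is an open subgroup, whose elements we call *integral*. Let $D_\ell$ be the quotient by this subgroup. The sum of the $D_\ell$ is the Grothendieck group of finite $\mathbb ZG$-modules of finite projective dimension, and there is an exact sequence
$$K_1(\mathbb QG)\xrightarrow{(\partial_\ell)}\bigoplus_\ell D_\ell\longrightarrow\tilde K_0(\mathbb ZG).$$
Conjugate transposition, with $\bar g=g^{-1}$, gives an involution $\alpha\mapsto\bar\alpha$ of the first two terms. On $K_1(\mathbb QG)$ it replaces each value by its complex conjugate.

**4.5 Lemma** *The order of $\sigma$ is prime to 3.*

*Proof.* By [Sw1, §7], $L$ has a free submodule $F$ such that $T=L/F$ is finite of order prime to $|G|$. Attach free orbits of 4-cells to $M'$ along a basis of $F$. The resulting finite $G$-complex $X$ has homology $\mathbb Z,T,\mathbb Z$ in degrees $0,3,5$. The maps $f_i$ extend to $X$.

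The involution takes $[T]$ to $[F^*/L^*]$. By Lemma 4.2 a), the element $[T]+\overline{[T]}$ therefore maps to $[L]-[L^*]=2\sigma$.

*Torsion.* Use smooth equivariant triangulations of $M,S_0,S_p,S_q$ which agree on $S^1$, and make the $f_i$ cellular relative to the singular set. Let $Y$ be one of $X,S_0,S_p,S_q$.

Every subgroup of $G$ has a fixed point set of Euler characteristic zero in $Y$. So there is an equivariant bijection between the even-dimensional and the odd-dimensional cells. We also identify $H_5(Y;\mathbb Q)$ with $H_0(Y;\mathbb Q)$, by sending the fundamental class to the class of a point. With these identifications, the rational chain complex has a Reidemeister torsion $\tau(Y)\in K_1(\mathbb QG)$, with the usual formal properties [Mn2].

A different bijection, or different orientations of the cells, changes $\tau(Y)$ by an element of finite order. Hence
$$\rho(Y)=\tau(Y)\,\overline{\tau(Y)}$$
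does not depend on these choices. It is invariant under subdivision, so for the spheres it does not depend on the smooth equivariant triangulation [I]. Its value at an induced character ${\rm Ind}_K^G\theta$ is the value at $\theta$ of the same invariant for the $K$-complex $Y$.

The quotient $\tau(S_i)/\tau(X)$ is the torsion of the mapping cone of $f_i$, up to an element of finite order and a factor $\delta_i^{\pm1}$. Here $\delta_i$ has the value $\deg f_i$ at the trivial character and the value 1 at all other irreducible characters. We shall compute the local classes of
$$\xi=\frac{\rho(X)\,\rho(S_0)}{\rho(S_p)\,\rho(S_q)}\in K_1(\mathbb QG).$$

*Primes $\ell$ not dividing $|G|$.* All four chain complexes are projective over $\hat{\mathbb Z}_\ell G$, and so are their homology groups in degrees 0 and 5. Only $T$ contributes. Thus $\partial_\ell\xi$ is the $\ell$-part of $[T]+\overline{[T]}$, up to a sign independent of $\ell$. By the exact sequence,
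$$\pm2\sigma\ \text{ is the image of }\ \partial_3\xi+\partial_p\xi+\partial_q\xi. \tag{1}$$

*The prime 3.* Let $e_p$ and $e_q$ be the averaging idempotents of $\mathbb Z_p$ and $\mathbb Z_q$. The central idempotents $e_pe_q$, $1-e_p$ and $e_p(1-e_q)$ split $\hat{\mathbb Z}_3G$ into three factors.

The first factor is $\hat{\mathbb Z}_3P$, and passing to it amounts to dividing the spaces by $\mathbb Z_p\times\mathbb Z_q$. Each $f_i$ then becomes an isomorphism on the singular sets and on 3-adic homology. So its mapping cone, relative to the singular sets, is free and acyclic. If $\deg f_i=1+27k$, then $\delta_i$ is the class of the unit $1+k\sum_{g\in P}g$. Hence each $\rho(X)/\rho(S_i)$ is integral on this factor, and so is $\xi$.

Let $\Lambda$ be one of the other two factors. In $\Lambda$, the nontrivial elements of $\mathbb Z_p$, respectively $\mathbb Z_q$, have sum $-1$, and $\langle b\rangle$ permutes them freely. So there is $w\in\Lambda$ with $w+bwb^{-1}+b^2wb^{-2}=1$. The map $\lambda\mapsto\lambda(1+b+b^2)w$ splits the projection $\Lambda\to\Lambda/\Lambda(b-1)$, so this quotient is projective.

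The Sylow 3-subgroup of every cell stabilizer is trivial or conjugate to $\langle b\rangle$. Therefore all four chain complexes are projective over $\Lambda$. They are also acyclic over $\Lambda$, so their torsions are integral. We conclude that $\partial_3\xi=0$.

*The prime $p$.* The chain complexes of $X$ and $S_p$ are projective over $\hat{\mathbb Z}_pG$, since all stabilizers have order prime to $p$. The map $f_p$ is an isomorphism on $p$-adic homology. If $\deg f_p=1+27pk$, then $\delta_p$ is the class of the unit $1+k\sum_{g\in G_p}g$ of the direct factor $\hat{\mathbb Z}_pG_p$. So $\rho(X)/\rho(S_p)$ is integral, and
$$\partial_p\xi=-\partial_pc,\qquad\text{where } c=\rho(S_q)/\rho(S_0).$$

The element $c$ lies in the direct factor $K_1(\mathbb QG_q)$ of $K_1(\mathbb QG)$. For a character $\theta$ of $G_q$, let $\theta^0$ be the character of $P$ on the $\mathbb Z_q$-invariants. Since $S_q=S_0$ as $P$-manifolds,
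$$c(\theta)=\rho(S_q)\bigl(\theta-{\rm Ind}_P^{G_q}\theta^0\bigr). \tag{2}$$

The virtual character in (2) involves only irreducibles which are nontrivial on $\mathbb Z_q$. These are induced from the cyclic group $\mathbb Z_q\times K_q$, which acts freely on $S_q$. By the formula for the torsion of a lens space, $c(\theta)$ is a product of factors $|1-\omega|^{\pm2}$, where $\omega$ is a root of unity of order $q$, $3q$ or $9q$. So all values of $c$ are units at $p$.

Suppose now that $\theta$ is induced from a character $\psi$ of $H=\mathbb Z_q\rtimes K_p$. Then the virtual character in (2) is induced from $\psi-{\rm Ind}_{K_p}^H\psi^0$, where $\psi^0$ again denotes the $\mathbb Z_q$-invariants. This involves only irreducibles of $H$ which are nontrivial on $\mathbb Z_q$, and these are induced from $\mathbb Z_q\times Z$.

The three weights of $\mathbb Z_q\times Z$ on $V_q$ are conjugate under $b$. So the corresponding lens space torsions are, up to roots of unity, the numbers $u$ of Lemma 4.4, and $c(\theta)$ is a product of factors $(u\bar u)^{\pm1}$. This proves:

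(3) *If $\theta$ is induced from $H$, then $c(\theta)$ has order prime to 3 modulo every prime above $p$.*

Since $p$ does not divide $|G_q|$, the ring $\hat{\mathbb Z}_pG_q$ is a product of matrix rings over rings of $p$-adic integers. As the values of $c$ are units, $c$ comes from $K_1(\hat{\mathbb Z}_pG_q)$. Let $c'$ be its image under the *inclusion* $G_q\subset G$. Then $c'$ is integral, and $c'(\Theta)=c(\Theta|G_q)$ for each character $\Theta$ of $G$.

We compare $c'$ and $c$ at an irreducible $\Theta$. If $\Theta$ is trivial on $\mathbb Z_p$, then $c'(\Theta)=c(\Theta)$. Otherwise $c(\Theta)=1$, and $\Theta$ is induced from $C_G(\mathbb Z_p)=\mathbb Z_p\times H$. Then $\Theta|G_q$ is induced from $H$, and (3) applies to $c'(\Theta)$.

So $c'/c$ is a central unit whose reduction in every residue field has order prime to 3. The principal units form a pro-$p$ group, and the integral elements form an open subgroup. Therefore $\partial_p\xi=\partial_p(c'/c)$ has finite order prime to 3.

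The same argument, with $p$ and $q$ exchanged, applies to $\partial_q\xi$. The lemma now follows from (1). ∎

*Proof of Theorem 1.2.* By Lemmas 4.3 and 4.5, $\sigma=0$. By Lemma 4.2 b), $G$ acts smoothly on $S^5$. The action preserves the orientation because $|G|$ is odd.

Since $|G|$ is odd, every nontrivial irreducible real representation underlies an irreducible complex one. If the latter is nontrivial on $\mathbb Z_p$ or on $\mathbb Z_q$, its degree is at least 3. If it is nontrivial on both, its degree is at least 9, because the corresponding characters of $\mathbb Z_p\times\mathbb Z_q$ have $P$-orbits of length nine. So a faithful real representation has dimension at least 12.

It remains to check the example. The prime 1021 is congruent to 4 modulo 9 and to $-1$ modulo 7, so it has order $2=(7-1)/3$ modulo 7. Modulo 1021 we have
$$7^{20}\equiv-3,\qquad 7^{68}\equiv802,\qquad 7^{170}\equiv-1 .$$
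Hence 7 has order $340=(1021-1)/3$. ∎

## 5. Proof of Proposition 1.4

Suppose that ${\rm PSU}(3,3)$ acts on a homology 5-sphere. Being simple, it preserves the orientation. A Sylow 3-subgroup is extraspecial of order 27 and exponent 3. Its center $Z$ is inverted by a generator of the diagonal torus, which acts on $Z$ as multiplication by $\lambda^4=-1$ for a generator $\lambda$ of $GF(9)^*$.

Choose a subgroup $A\cong(\mathbb Z_3)^2$ of the Sylow subgroup containing $Z$. Its three other subgroups of order three are conjugate. Let $r$, $n_0$ and $n_1$ be the dimensions of the fixed point sets of $A$, of $Z$ and of these three subgroups. All three numbers are odd. The Borel formula gives
$$5-n_0=3(n_1-r).$$
The left side is thus a positive multiple of 6, so $n_0=-1$ and $Z$ acts freely.

The fundamental cohomology class therefore transgresses to a generator of $H^6(Z;\mathbb Z)\cong\mathbb Z_3$. Inversion of $Z$ acts on this group by $(-1)^3=-1$. So an element inverting $Z$ has degree $-1$, which is a contradiction. ∎
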